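\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\Bp}{\mathbf B_+}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\title[Good augmented base loci via the affine cone]{Log canonical pairs with good augmented base loci: a proof via the affine cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar and Hu proved that a projective log canonical pair with rational boundary has a good log minimal model if its log canonical divisor is pulled back from a big divisor whose augmented base locus contains no image of a log canonical centre. We give a short proof. The log canonical algebra is realised as a quotient of a relative log canonical algebra over an affine cone, and this replaces the induction on dimension in the original argument.
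\end{abstract}

\maketitle

\section{Introduction}

\textbf{Main results.}
The ground field $k$ is algebraically closed of characteristic zero. The purpose of this note is to give a short proof of the following theorem of Birkar and Hu \cite[Theorem 1.1]{BH}.

\begin{thm}\label{t-main}
Let $f\colon X\to Z$ be a surjective morphism of normal projective varieties, and let $B$ be a $\Q$-divisor such that $(X,B)$ is lc. Suppose that

$\bullet$ $K_X+B\sim_\Q f^*M_Z$, where $M_Z$ is a big $\Q$-Cartier $\Q$-divisor, and

$\bullet$ no lc centre of $(X,B)$ is mapped into $\Bp(M_Z)$.

\noindent Then $(X,B)$ has a good log minimal model, and $R(K_X+B)$ is a finitely generated $k$-algebra.
\end{thm}

The proof in \cite{BH} builds on an earlier theorem of Birkar \cite[Theorem 1.4]{B} about pairs which are relatively trivial over an open subset of a base (Theorem \ref{t-rel} below). Hacon and Xu \cite[Theorem 1.1]{HX} independently obtained a more general form of it. That theorem does not apply directly: over $Z$ the divisor $K_X+B$ is already trivial, and over a point the hypothesis fails unless $\dim Z=0$. The work in \cite{BH} is the passage from this relative theorem to a global one. It involves induction on dimension, the canonical bundle formula, minimal models of an infinite sequence of perturbed pairs, special termination, and the semi-ampleness of nef log abundant divisors.

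We make the same passage by one construction. Apart from standard facts about the LMMP, our only input is Theorem \ref{t-rel}. It is a substantial result, but not an additional one: it is used in Proposition 3.4 and Lemmas 4.1 and 4.4 of \cite{BH}, in the last place for pairs which need not be klt. None of the further steps just listed is needed, and no result of \cite{BH} is used.

More general theorems are now available, with longer proofs. Hu \cite{Hu} and Hashizume--Hu \cite[Section 5]{HH} treat lc pairs whose boundary contains an ample divisor or the pullback of one, again by a reduction to special termination. The preprint \cite{HJL}, which builds on \cite{O}, gives good minimal models for all pseudo-effective lc pairs over $\mathbb C$ by way of nonvanishing and an extension theorem. We use none of these.

For completeness we also derive the two corollaries in \cite{BH}.

\begin{cor}\label{cor-1}
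Suppose that $(X,B)$ is a projective lc pair with rational boundary, that $K_X+B$ is big, and that no lc centre lies in $\Bp(K_X+B)$. Then $(X,B)$ has a good log minimal model and $R(K_X+B)$ is finitely generated.
\end{cor}

\begin{cor}\label{cor-2}
Suppose that $(X,B)$ is a projective lc pair with rational boundary and that $P$ is a nef $\Q$-divisor. If $K_X+B+P$ is big and no lc centre of $(X,B)$ lies in $\Bp(K_X+B+P)$, then $R(K_X+B+P)$ is finitely generated.
\end{cor}

\textbf{Sketch of the proof of Theorem \ref{t-main}.}
We prove finite generation first. The hypothesis on $\Bp(M_Z)$ lets us write
$$
(1+\epsilon)(K_X+B)\sim_\Q K_X+\Delta+tH,
$$
where $(X,\Delta)$ is lc, $K_X+\Delta\sim_\Q0/Z$, $0<t\le 1$, and $H$ is the pullback of a very ample divisor on $Z$. Let $\pi\colon V\to X$ be the total space of $\cO_X(-H)$, with zero section $S$. It is projective over the affine cone $C$ over $Z$, and
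$$
K_V+\pi^*\Delta+(1-t)S\sim_\Q\pi^*(K_X+\Delta+tH).
$$
Thus adding $tH$ on $X$ amounts to lowering the coefficient of $S$ from $1$ to $1-t$. Now $S$ is the whole fibre over the vertex of $C$, so no lc centre is mapped to the vertex. Away from the vertex the pair is relatively trivial. Hence Theorem \ref{t-rel} applies over $C$. Since $C$ is affine, the relative algebra is an algebra of global sections, and restricting it to $S$ gives finite generation on $X$. A second application of Theorem \ref{t-rel}, over $\Proj R(K_X+B)$, produces the good log minimal model.

Both halves have precedents. Fujino and Gongyo \cite[proofs of Lemma 3.2]{FG} use the blown-up projective cone to relate finite generation to statements in one dimension less, and such a cone also appears in \cite[Example 5.2]{BH}. In both places the exceptional section has coefficient one. Our observation is that with coefficient $1-t$, and over the affine cone, the resulting problem is one that Theorem \ref{t-rel} solves. The idea of obtaining a good model by an LMMP over the $\Proj$ of a finitely generated algebra is taken from \cite[Theorem 1.5]{B}, \cite[Section 2]{HX} and \cite[Proposition 3.2]{BH}, and goes back to Shokurov and Lai. We prove the case we need directly.\\

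\textbf{Organization of the paper.}
Section 2 fixes notation and states the results we quote. Section 3 passes from finite generation to a good log minimal model, and Section 4 contains the cone construction. Section 5 combines the two.

\section{Preliminaries}

\subsection{Divisors.}
All divisors have rational coefficients. If $X\bir Y$ is a birational map whose inverse contracts no divisor, $D_Y$ denotes the birational transform of a divisor $D$. Given $X\to Z$, we write $D\sim_\Q0/Z$ if $D$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $Z$. We say that $D\sim_\Q0$ over an open set $U\subseteq Z$ if this holds after restricting to $U$.

For a divisor $D$ on a normal variety $X$ put
$$
R(D)=R(X,D)=\bigoplus_{n\ge0}H^0(X,\rddown{nD}).
$$
We regard each summand as a subspace of the function field. Finite generation of $R(D)$ is unaffected by $\Q$-linear equivalence and by multiplying $D$ by a positive rational number.

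For a $\Q$-Cartier divisor $M$ on a normal projective variety, $\mathbf B(M)$ is the stable base locus. The augmented base locus $\Bp(M)$ is the intersection of the sets $\mathbf B(M-A)$ with $A$ ample. It equals $\mathbf B(M-A)$ for a suitable small ample $A$.

\subsection{Pairs and models.}\label{ss-models}
We follow \cite{KM} for singularities of pairs, except that $a(G,X,B)$ denotes the \emph{log} discrepancy. An \emph{lc place} of an lc pair is a prime divisor $G$ over $X$ with $a(G,X,B)=0$, and its centre on $X$ is an \emph{lc centre}. There are finitely many lc centres. If $L\ge0$ is $\Q$-Cartier and contains none of them, then $(X,B+\epsilon L)$ is lc for small $\epsilon>0$, as one sees on a log resolution.

Log minimal models are understood as in \cite{B} and \cite{BH}. Let $(X,B)$ be lc and projective over $Z$. Let $X\bir Y$ be a birational map over $Z$ with $Y$ projective over $Z$, and let $B_Y$ be the birational transform of $B$ plus the reduced exceptional divisor of $Y\bir X$. Then $(Y,B_Y)$ is a \emph{log minimal model} over $Z$ if it is $\Q$-factorial dlt, $K_Y+B_Y$ is nef$/Z$, and $a(G,X,B)<a(G,Y,B_Y)$ for each prime divisor $G$ on $X$ which is exceptional$/Y$. It is \emph{good} if $K_Y+B_Y$ is semi-ample$/Z$.

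Sufficiently divisible multiples of $K_X+B$ and of $K_Y+B_Y$ have the same sections, by \cite[Remark 2.6]{B}. So if $Z$ is an affine variety and there is a good log minimal model over $Z$, then $R(K_X+B)$ is finitely generated over $H^0(Z,\cO_Z)$, hence over $k$.

A \emph{log smooth model} of $(X,B)$ consists of a log resolution $g\colon W\to X$ and a boundary $B_W$ such that $K_W+B_W-g^*(K_X+B)$ is effective and exceptional, and contains every exceptional prime divisor $G$ with $a(G,X,B)>0$. A log minimal model of $(W,B_W)$ is then a log minimal model of $(X,B)$ \cite[Remark 2.8]{B}.

\subsection{Two results on the relative LMMP}
The first is the standard consequence of the negativity lemma that underlies the construction of dlt blowups.

\begin{lem}[{\cite[Theorem 3.5]{B}}]\label{l-exc}
Let $(X,B)$ be a $\Q$-factorial dlt pair and $X\to Z$ a projective birational morphism of normal quasi-projective varieties. Suppose that $K_X+B\sim_\Q N^+-N^-/Z$, where $N^+,N^-\ge0$ have no common component and $N^+$ is exceptional$/Z$. Then $N^+$ is contracted by finitely many steps of some LMMP$/Z$ on $K_X+B$.
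\end{lem}

\begin{thm}[{\cite[Theorem 1.4]{B}}]\label{t-rel}
Let $(X,B)$ be an lc pair with rational boundary and $X\to Z$ a surjective projective morphism of normal quasi-projective varieties. Suppose that there is a non-empty open set $U\subseteq Z$ such that

$\bullet$ $K_X+B\sim_\Q0$ over $U$, and

$\bullet$ the image of every lc centre of $(X,B)$ meets $U$.

\noindent Then $(X,B)$ has a good log minimal model over $Z$. If $(X,B)$ is $\Q$-factorial dlt, some LMMP$/Z$ on $K_X+B$ ends with such a model.
\end{thm}

In \cite{B} this theorem is conditional on the ACC for lc thresholds, which is proved in \cite{HMX}. The paper \cite{B} is written over $\mathbb C$. As in \cite{BH}, we use it over $k$, which the Lefschetz principle permits: the data descend to a countable algebraically closed subfield of $k$, this subfield embeds in $\mathbb C$, and the LMMP and semi-ampleness are compatible with extensions of algebraically closed fields.

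\section{Good minimal models for certain pairs}

In this section we reduce Theorem \ref{t-main} to finite generation.

\begin{prop}\label{p-model}
Let $(X,B)$ be a projective lc pair with rational boundary. Let $K_X+B\sim_\Q D\ge0$ and put $X^0=X\setminus\Supp D$. Suppose that

$\bullet$ $X^0$ has a projective morphism onto an affine variety,

$\bullet$ every lc centre of $(X,B)$ meets $X^0$, and

$\bullet$ $R(D)$ is finitely generated.

\noindent Then $(X,B)$ has a good log minimal model.
\end{prop}

\begin{proof}
\emph{Step 1: the base.}
Choose $m>0$ so that $mD$ is Cartier and $R=R(mD)$ is generated in degree one. Then $T=\Proj R$ is a normal projective variety and $|mD|$ defines a map $\phi\colon X\bir T$. Let $s\in R$ be the element of degree one with divisor $mD$, and let $T^0\subseteq T$ be the affine open set $\{s\neq0\}$. Its coordinate ring is
$$
R_{(s)}=\bigcup_{n\ge0}H^0(X,nmD)=H^0(X^0,\cO_{X^0}).
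$$
So $\phi$ restricts to the natural morphism $X^0\to T^0=\Spec H^0(X^0,\cO_{X^0})$. This is the first map in the Stein factorization of the given morphism to an affine variety, hence it is projective and surjective.

Let $\Gamma$ be the normalization of the graph of $\phi$, with projections $p\colon\Gamma\to X$ and $q\colon\Gamma\to T$. The morphism $p$ is an isomorphism over $X^0$. The open subset $p^{-1}X^0$ of the variety $q^{-1}T^0$ is proper over $T^0$, so it is also closed. Therefore
\begin{equation}\label{e-open}
p^{-1}X^0=q^{-1}T^0 .
\end{equation}

\emph{Step 2: a good model over $T$.}
Take a log resolution $g\colon W\to X$ of $(X,B)$ which factors through $\Gamma$. Let $G_i$ be its exceptional prime divisors and put $a_i=a(G_i,X,B)$. Fix a rational number $0<\delta<1$ with $\delta a_i\le1$ for all $i$, and set
$$
B_W=g_*^{-1}B+\sum(1-\delta a_i)G_i,\qquad F=(1-\delta)\sum a_iG_i .
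$$
Then $K_W+B_W=g^*(K_X+B)+F$, and $(W,B_W)$ is a log smooth model of $(X,B)$. The divisors $F$ and $\rddown{B_W}$ have no common component and their sum has simple normal crossing support. Hence $F$ contains no lc centre of $(W,B_W)$, and every lc place of $(W,B_W)$ is an lc place of $(X,B)$.

Write $F=F_1+F_2$, where $F_2$ collects the components lying in $\Supp g^*D$. Since $p$ is an isomorphism over $X^0$, the divisor $F_1$ is exceptional$/\Gamma$. For $l\gg0$ we have $lg^*D-F_2\ge0$ and
$$
K_W+B_W\sim_\Q F_1-(lg^*D-F_2)/\Gamma .
$$
By Lemma \ref{l-exc}, finitely many steps of an LMMP$/\Gamma$ lead to a $\Q$-factorial dlt pair $(W',B_{W'})$ on which $F_1$ is contracted.

Now $K_{W'}+B_{W'}$ is $\Q$-linearly equivalent to the birational transform of $g^*D+F_2$, which is zero over $T^0$ by \eqref{e-open}. Log discrepancies do not decrease in an LMMP, so every lc place of $(W',B_{W'})$ is an lc place of $(X,B)$. Its centre on $X$ meets $X^0$, hence its centre on $T$ meets $T^0$. By Theorem \ref{t-rel}, some LMMP$/T$ on $K_{W'}+B_{W'}$ ends with a pair $(Y,B_Y)$ such that $K_Y+B_Y$ is semi-ample$/T$.

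\emph{Step 3: global semi-ampleness.}
Let $A_T$ be an ample $\Q$-divisor with $\cO_T(mA_T)\simeq\cO_T(1)$, and let $P$ be its pullback to $W$. Let $mE_0$ be the fixed divisor of $|mg^*D|$. This system defines the morphism $W\to T$, so $mg^*D\sim mP+mE_0$. As $R$ is generated in degree one, $nE_0$ is fixed in $|ng^*D|$ for every positive multiple $n$ of $m$. Adding the exceptional divisor $F$ creates no new sections. Thus, with $E=E_0+F\ge0$,
$$
K_W+B_W\sim_\Q P+E\quad\text{and}\quad H^0(W,n(P+E))=H^0(W,nP)
$$
for sufficiently divisible $n$. The map $W\bir Y$ is a sequence of steps of an LMMP on $K_W+B_W$. It preserves the sections of $n(P+E)$ and extracts no divisor, so
\begin{equation}\label{e-fix}
H^0(Y,n(P_Y+E_Y))=H^0(W,nP)\subseteq H^0(Y,nP_Y).
\end{equation}

The divisor $P_Y$ is the pullback of $A_T$, and $E_Y$ is semi-ample$/T$ by Step 2. So $cP_Y+E_Y$ is semi-ample for some integer $c\ge1$. On the other hand, \eqref{e-fix} gives
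$$
H^0(Y,n(cP_Y+E_Y))\subseteq H^0(Y,nc(P_Y+E_Y))\subseteq H^0(Y,ncP_Y).
$$
This says that $nE_Y$ is fixed in $|n(cP_Y+E_Y)|$, a system which is free for sufficiently divisible $n$. Hence $E_Y=0$, and $K_Y+B_Y\sim_\Q P_Y$ is semi-ample. So $(Y,B_Y)$ is a good log minimal model of $(W,B_W)$, and by \ref{ss-models} also of $(X,B)$.
\end{proof}

\section{Finite generation via the affine cone}

The next proposition is the main point of the note. It makes no assumption on the position of the lc centres.

\begin{prop}\label{p-cone}
Let $(X,\Delta)$ be a projective lc pair with rational boundary. Let $f\colon X\to Z$ be a surjective morphism onto a normal projective variety such that $K_X+\Delta\sim_\Q0/Z$. Then $R(K_X+\Delta+f^*A_Z)$ is finitely generated for every ample $\Q$-divisor $A_Z$ on $Z$.
\end{prop}

\begin{proof}
Write $A_Z=tH_Z$ with $H_Z$ a very ample Cartier divisor and $0<t\le1$ rational. Put $H=f^*H_Z$ and $N=K_X+\Delta+tH$. Consider
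$$
V_Z=\Spec_Z\bigoplus_{j\ge0}\cO_Z(jH_Z),\qquad C=\Spec R(Z,H_Z).
$$
Here $C$ is the normal affine cone over $Z$. The natural morphism $V_Z\to C$ is projective, contracts the zero section to the vertex $o$, and maps the complement of the zero section isomorphically onto $C\setminus\{o\}$ (see \cite[Section 3.1]{K}). Let $V=X\times_ZV_Z$:
$$
\xymatrix{
V\ar[r]\ar[d]_\pi & V_Z\ar[r]\ar[d] & C\\
X\ar[r]^f & Z &
}
$$
Then $\pi$ is a line bundle over $X$, and the composite $\rho\colon V\to C$ is projective and surjective. As a set, $\rho^{-1}(o)$ is the zero section $S$ of $\pi$. Put
$$
\Theta=\pi^*\Delta+(1-t)S,
$$
where Weil divisors are pulled back by the smooth morphism $\pi$.

The ideal sheaf of $S$ is isomorphic to $\pi^*\cO_X(H)$, so $S\sim-\pi^*H$. If $x$ is a local linear coordinate on the fibres of $\pi$, the relative form $dx/x$ does not depend on the choice of $x$, so $K_V+S\sim\pi^*K_X$. Therefore
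\begin{equation}\label{e-cone}
K_V+\Theta\sim_\Q\pi^*(K_X+\Delta)-tS\sim_\Q\pi^*N .
\end{equation}

We check the hypotheses of Theorem \ref{t-rel} for $(V,\Theta)$, the morphism $\rho$, and $U=C\setminus\{o\}$.

First, $N\sim_\Q0/Z$, so $K_V+\Theta\sim_\Q0/V_Z$ by \eqref{e-cone}. As $V_Z\to C$ is an isomorphism over $U$, we get $K_V+\Theta\sim_\Q0$ over $U$.

Second, locally over $X$ the pair $(V,\pi^*\Delta+S)$ is the product of $(X,\Delta)$ with $(\mathbb A^1,\{0\})$. It is lc, as one sees on the product of a log resolution with $\mathbb A^1$. For any prime divisor $G$ over $V$ we thus have
$$
a(G,V,\Theta)=a(G,V,\pi^*\Delta+S)+t\operatorname{ord}_GS\ \ge\ t\operatorname{ord}_GS .
$$
The right hand side is non-negative, and it is positive when the centre of $G$ lies in $S$. Hence $(V,\Theta)$ is lc and none of its lc centres is contained in $S=\rho^{-1}(o)$.

By Theorem \ref{t-rel}, the pair $(V,\Theta)$ has a good log minimal model over $C$. Since $C$ is affine, $R(V,K_V+\Theta)$ is finitely generated over $k$ (see \ref{ss-models}). By \eqref{e-cone}, so is $R(V,\pi^*(mN))$, where $m>0$ is chosen with $mN$ Cartier. Restriction to $S\simeq X$ is a homomorphism of $k$-algebras
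$$
R(V,\pi^*(mN))\longrightarrow R(X,mN),
$$
and it is surjective because $\pi^*$ is a right inverse. So $R(X,mN)$ is finitely generated, and hence so is $R(X,N)$.
\end{proof}

\begin{rem}
The argument needs $t>0$. For $t=0$ the divisor $S$ is an lc centre mapped to the vertex, and Theorem \ref{t-rel} does not apply. This is the situation of \cite[Example 5.2]{BH} and \cite{FG}, where the problem on the cone contains the abundance problem on $S$.
\end{rem}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t-main}]
Choose an ample $\Q$-divisor $A_Z$ with $\mathbf B(M_Z-A_Z)=\Bp(M_Z)$. This is a proper closed subset of $Z$ because $M_Z$ is big, and it contains none of the finitely many images of lc centres. Take general members of the linear systems of sufficiently divisible multiples of $A_Z$ and of $M_Z-A_Z$. In this way we may assume that
$$
M_Z\sim_\Q A_Z+L_Z,\qquad A_Z\ge0,\quad L_Z\ge0,
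$$
and that the image of every lc centre meets $U=Z\setminus\Supp(A_Z+L_Z)$.

In particular $f^*L_Z$ contains no lc centre of $(X,B)$. So for a small rational $\epsilon>0$ the pair $(X,\Delta)$ with $\Delta=B+\epsilon f^*L_Z$ is lc. We have $K_X+\Delta\sim_\Q0/Z$ and
$$
K_X+\Delta+f^*(\epsilon A_Z)\sim_\Q(1+\epsilon)(K_X+B).
$$
By Proposition \ref{p-cone}, the algebra $R(K_X+B)$ is finitely generated.

The set $U$ is affine, being the complement of the effective ample divisor $cA_Z+L_Z$ for $c\gg0$. Put $D=f^*(A_Z+L_Z)\sim_\Q K_X+B$. Then $X\setminus\Supp D=f^{-1}U$ is projective over $U$ and meets every lc centre. By Proposition \ref{p-model}, $(X,B)$ has a good log minimal model.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
Apply Theorem \ref{t-main} to $f=\mathrm{id}_X$ and $M_Z=K_X+B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-2}]
As above, $K_X+B+P\sim_\Q A+L$ with $A$ ample and with $L\ge0$ containing no lc centre. For a small rational $\epsilon>0$ the pair $(X,B+\epsilon L)$ is lc, and
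$$
(1+\epsilon)(K_X+B+P)\sim_\Q K_X+(B+\epsilon L)+(P+\epsilon A).
$$
Since $P+\epsilon A$ is ample, Proposition \ref{p-cone} with $f=\mathrm{id}_X$ gives the result.
\end{proof}

\end{document}
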